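\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newcommand{\ri}{\mathrm i}
\newcommand{\C}{\mathbb C}
\newcommand{\tp}{{\mathsf t}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\tr}{tr}

\title{\bf Indecomposable representations of the homogeneous Galilei group beyond spin one: classification and the range of contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The indecomposable finite-dimensional representations of the homogeneous Galilei group are constructed and classified for every set of spins which contains no triple $s-1,s,s+1$, in particular for all spins up to $3/2$. Every other set of spins gives a wild problem. All the classified representations are shown to be contractions of representations of the Lorentz group. More generally, a representation is a contraction whenever its restriction to rotations does not contain $D(s-1)\oplus2D(s)\oplus D(s+1)$ for any $s$. This condition is sharp: for each $s\ge1$ there are representations with exactly this spin content which are not contractions. The smallest dimension of a representation which is not a contraction is $12$.
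\end{abstract}

\section{Introduction}

A finite-component Galilean field transforms under a finite-dimensional representation of the homogeneous Galilei group $HG(1,3)$. One would like to know which such representations exist, and which of them are non-relativistic limits of representations of the Lorentz group in the sense of In\"on\"u and Wigner \cite{IW}. Both questions are difficult because Galilean representations need not be completely reducible.

De Montigny, Niederle and Nikitin \cite{MNN} answered them for spins $0$, $1/2$ and $1$. They found two indecomposable spinor representations and ten scalar-vector ones, and obtained the vector representations by contracting Lorentz representations, in general reducible ones. Their list was then used to construct wave equations \cite{NN}. For higher spins special classes have been studied. Families of indecomposable representations were constructed in \cite{DG,DR}, the uniserial ones were classified by Cagliero and Szechtman \cite{CS}, and the chain multiplets of Galilean and Carrollian conformal field theory by Chen, Liu and Zheng \cite{CLZ}. We know of no complete list for spins up to $3/2$, and of no general result on the existence of contractions.

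This article has four aims: (1) to classify the indecomposable representations for every set of spins for which the problem is not wild; (2) to prove that all of them are contractions; (3) to show that there are Galilean representations which are not contractions, and to find the minimal spin contents for which this happens; (4) to show that every representation becomes a contraction after a summand with trivial boosts is added.

The classification rests on the observation that two adjacent nonzero spins are governed by a twelve-dimensional associative algebra. As an abstract algebra it is known. It is one of the tame algebras of tubular type of Bia\l kowski and Skowro\'nski \cite{BS}, and it also arises from a curve singularity \cite{BIKR}; see \cite{Wang} for the representation type of a wider class of such algebras. That a quadratic form controls the indecomposables is a feature of Ringel's theory of tubular algebras \cite{Ringel}. We give a direct proof, by an operation similar to the reflection functors of \cite{BGP}, since it produces the matrices and since the proof of the contraction theorem uses them.

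In Section 2 the commutation relations are reduced to a matrix problem. Section 3 solves it for two adjacent spins (Theorem \ref{class}), and Section 4 contains three examples. In Section 5 we prove the contraction theorem (Theorem \ref{contr}). Section 6 shows that both theorems fail for three adjacent spins (Proposition \ref{wild} and Theorem \ref{no}). The results are discussed in Section 7.

\section{Definitions and the matrix problem}

All representations are complex and finite-dimensional. We treat the Galilei and Lorentz algebras together, by means of the relations
\begin{equation}\label{lie}
[S_a,S_b]=\ri\epsilon_{abc}S_c,\qquad
[\eta_a,S_b]=\ri\epsilon_{abc}\eta_c,\qquad
[\eta_a,\eta_b]=\ri\kappa\,\epsilon_{abc}S_c ,
\end{equation}
where $\kappa\in\C$. For $\kappa=0$ they define the Lie algebra $hg(1,3)$ of $HG(1,3)$. For $\kappa=-1$ they define the Lorentz algebra, and any $\kappa\ne0$ is reduced to this value by rescaling $\eta_a$.

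Write the carrier space as $\bigoplus_sD(s)\otimes V_s$, where $D(s)$ is the spin $s$ representation of $so(3)$, and put $d_s=\dim V_s$. The \emph{spins} of the representation are the $s$ with $d_s\neq0$. By the Wigner--Eckart theorem, the general solution of the second relation in (\ref{lie}) is
\[
\eta_3(|s,m\rangle\otimes v)=\gamma_{s,m}|s-1,m\rangle\otimes C_sv
+\frac{m}{s(s+1)}|s,m\rangle\otimes A_sv
+\gamma_{s+1,m}|s+1,m\rangle\otimes B_{s+1}v
\]
and $\eta_\pm=\pm[\eta_3,S_\pm]$. Here $\gamma_{s,m}=\sqrt{(s^2-m^2)/(4s^2-1)}$, and
\[
A_s:V_s\to V_s\ \ (s>0),\qquad B_s:V_{s-1}\to V_s,\quad C_s:V_s\to V_{s-1}\ \ (s\ge1)
\]
are arbitrary linear maps. Terms containing a map outside these ranges are omitted.

The third relation in (\ref{lie}) says that a vector operator vanishes, so it is equivalent to the single equation $[\eta_3,\eta_+]=\kappa S_+$. This is evaluated as in the classical treatment of the Lorentz group \cite{GMS}. The matrix elements which change the spin by $2$ vanish identically. Those which change it by $1$ and by $0$ give, respectively,
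\begin{gather}
B_sA_{s-1}=A_sB_s,\qquad A_{s-1}C_s=C_sA_s\qquad(s\ge1),\label{r1}\\
C_{s+1}B_{s+1}-B_sC_s=\mu_sA_s^2-(2s+1)\kappa\quad(s>0),\qquad
\mu_s=\frac{2s+1}{s^2(s+1)^2}.\label{r2}
\end{gather}
Thus representations are solutions of (\ref{r1}), (\ref{r2}), and equivalence classes are orbits of the group $G=\prod_sGL(V_s)$. Only \emph{adjacent} spins, that is, spins differing by $1$, are coupled. Hence a representation is a direct sum of representations whose spins have the form $s,s+1,\dots,s+k$.

For $\kappa=\tau^2\ne0$ every representation is completely reducible. The irreducible ones are the $D(j_1,j_2)$. With $l_0=j_1-j_2$ and $l_1=j_1+j_2+1$, such a representation contains each of the spins $|l_0|,|l_0|+1,\dots,l_1-1$ once, and on these spins \cite{GMS}
\begin{equation}\label{lor}
A_s=\tau\,l_0l_1,\qquad B_sC_s=\tau^2\,\frac{(l_1^2-s^2)(s^2-l_0^2)}{s^2}.
\end{equation}

For $\kappa=0$ the boosts span the commutator of the algebra with its radical, so they vanish in every irreducible representation. Consequently all sufficiently long products of the maps $A_s,B_s,C_s$ are zero.

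Two cases of the Galilean problem are already settled. For a single spin $s>0$ the only equation is $A_s^2=0$, and there are two indecomposable representations. For spins $0$ and $1$ the equations become, after a rescaling, $A^2+BC=AB=CA=0$, and there are ten \cite{MNN}.

\section{Representations with two adjacent spins}

\subsection{The equations}

Fix $s>0$. Whenever only the spins $s$ and $s+1$ are considered, we label them by the indices $1$ and $2$. We write $M=M_1\oplus M_2$ for $V_s\oplus V_{s+1}$, and also for the representation itself. With $B=B_{s+1}$ and $C=C_{s+1}/\mu_s$ the equations are
\begin{equation}\label{two}
BA_1=A_2B,\quad A_1C=CA_2,\quad CB=A_1^2-\kappa\rho_1^2,\quad BC=\lambda(A_2^2-\kappa\rho_2^2),
\end{equation}
where
\[
\lambda=-\frac{s^2(2s+3)}{(s+2)^2(2s+1)}<0,\qquad \rho_1=s(s+1),\qquad\rho_2=(s+1)(s+2).
\]
The number $\rho_3=s(s+2)$ satisfies
\begin{equation}\label{rho}
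\rho_3^2-\rho_1^2=\lambda(\rho_3^2-\rho_2^2).
\end{equation}

The solutions of (\ref{two}) are the modules over the algebra $\Lambda_\kappa$ generated, with these relations, by $A_1,A_2,B,C$ and the projectors $e_1,e_2$ onto $M_1,M_2$. Computing $BCB$ and $CBC$ in two ways gives
\begin{equation}\label{cub}
B(A_1^2-\kappa\rho_3^2)=0,\qquad C(A_2^2-\kappa\rho_3^2)=0,
\end{equation}
and hence $(A_i^2-\kappa\rho_i^2)(A_i^2-\kappa\rho_3^2)=0$. So $\Lambda_\kappa$ is spanned by
\begin{equation}\label{basis}
e_1,\ A_1,\ C,\ A_1^2,\ CA_2,\ A_1^3;\qquad e_2,\ B,\ A_2,\ BA_1,\ A_2^2,\ A_2^3,
\end{equation}
and the same holds over $\C[\kappa]$ when $\kappa$ is treated as a variable. For $\kappa\ne0$ there are six irreducible modules, with $(l_0,l_1)=(\pm s,s+1)$, $(\pm(s+1),s+2)$, $(\pm s,s+2)$. Their dimensions are $1,1,1,1,2,2$, so $\dim\Lambda_\kappa\ge12$. Therefore the twelve elements (\ref{basis}) are independent over $\C[\kappa]$. They form a basis of $\Lambda_\kappa$ for every $\kappa$, with structure constants polynomial in $\kappa$.

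For the rest of this section $\kappa=0$. By a \emph{square} we mean a block map
\[
N=\begin{pmatrix}N_{11}&N_{12}\\N_{21}&N_{22}\end{pmatrix}:\ X=X_1\oplus X_2\longrightarrow Z=Z_1\oplus Z_2 .
\]
Morphisms of squares are block diagonal. Put $N^{(1)}=N$, and let $N^{(2)}$ be $N$ with $N_{22}$ replaced by $\lambda N_{22}$. For composable squares define
\[
(Q*P)_{ki}=Q_{k1}P_{1i}+c_{ki}Q_{k2}P_{2i},\qquad c_{11}=c_{12}=c_{21}=1,\quad c_{22}=\lambda .
\]
In terms of block columns and block rows,
\begin{equation}\label{star}
\col_i(Q*P)=Q^{(i)}\col_iP,\qquad \row_k(Q*P)=(\row_kQ)\,P^{(k)} .
\end{equation}
Equations (\ref{two}) now take the form
\begin{equation}\label{H}
H*H=0,\qquad H=\begin{pmatrix}A_1&-C\\B&-A_2\end{pmatrix}.
\end{equation}
If $H$ is a solution, so is its transpose. We denote the corresponding representation by $M^\tp$.

\subsection{Framed squares}

Squares are representations of a Euclidean quiver of type $\tilde A_3$. We recall the classical facts about them \cite{DlR,Ringel}. The indecomposable squares are the following, and they are pairwise inequivalent.
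\begin{itemize}
\item The \emph{bands} $N_k(u)=\left(\begin{smallmatrix}I&J_k(u)\\I&I\end{smallmatrix}\right)$, where $J_k(u)$ is the $k\times k$ Jordan block with eigenvalue $u\ne0$.
\item Four \emph{strings} of each length $l\ge1$. A chain of $l$ basis vectors is placed in the spaces $X_1,Z_1,X_2,Z_2,X_1,\dots$ in this cyclic order, starting at any of the four. Each basis vector of $X$ is mapped to the sum of its neighbours in the chain.
\end{itemize}
Their dimension vectors are the nonzero vectors with non-negative integer entries at which the form $x_1^2+x_2^2+z_1^2+z_2^2-(x_1+x_2)(z_1+z_2)$ equals $0$ or $1$. For the value $1$ the indecomposable square is unique.

A square is \emph{preinjective}, \emph{regular} or \emph{preprojective} if all its indecomposable summands have $\dim X-\dim Z=1$, $0$ or $-1$, respectively. Kernels and cokernels of morphisms between regular squares are regular. In the abelian category of regular squares each $N_1(u)$ is simple. Finally, $\operatorname{Ext}^1(N,N')=0$ if $N$ is regular and $N'$ is preinjective.

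Put $u_1=1$ and $u_2=\lambda$. For a string the matrix $N^{(i)}$ is bidiagonal and has maximal rank. For a band $N_k(u)$ it is invertible unless $u=u_i$, and then it has corank $1$. In particular $N^{(i)}$ is surjective for preinjective $N$ and injective for preprojective $N$. For every square there is a natural identification
\begin{equation}\label{hom}
\operatorname{Hom}(N_1(u_i),N)=\ker N^{(i)} .
\end{equation}
It sends a morphism whose components in $X_1,X_2$ are $\xi_1,\xi_2$ to the vector $(u_i\xi_1,-\xi_2)$.

A \emph{framing} of $N$ is a choice of four subspaces
\[
K_i\subset\ker N^{(i)},\qquad \im N^{(i)}\subset W_i\subset Z\qquad(i=1,2).
\]
An indecomposable regular square has only one framing, except that $N_k(u_i)$ has four. These four are distinguished by the numbers $\dim K_i$ and $\dim(W_i/\im N^{(i)})$, each of which is $0$ or $1$.

\begin{lemma}\label{split}
In an indecomposable framed square, $N$ is preinjective, or preprojective, or regular and indecomposable.
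\end{lemma}

\begin{proof}
Write $N=N_+\oplus N_0\oplus N_-$ with preinjective, regular and preprojective summands. Then $K_i\subset\ker N_+^{(i)}\oplus\ker N_0^{(i)}$. Choose linear maps $g_i:\ker N_0^{(i)}\to\ker N_+^{(i)}$ such that $\xi+g_i\xi\in K_i$ for all $\xi$ in the projection of $K_i$ to $\ker N_0^{(i)}$. By (\ref{hom}) there is an evaluation morphism
\[
\bigoplus_{i=1,2}N_1(u_i)\otimes\ker N_0^{(i)}\longrightarrow N_0 .
\]
It is injective, since the $N_1(u_i)$ are inequivalent simple regular squares, and its cokernel is regular. The $g_i$ define a morphism from its source to $N_+$. By the vanishing of $\operatorname{Ext}^1$, this extends to a morphism $g:N_0\to N_+$. Replace $N_0$ by the graph of $g$. Then both $K_i$ split along the decomposition.

Apply the same argument to the transposed square and the annihilators of the $W_i$. In the original decomposition this changes only $N_-$, so the $K_i$ remain split, and now the $W_i$ split too. Hence only one of the three summands is nonzero.

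Suppose $N$ is regular. Write it as the sum of three parts: the bands with $u=u_1$, the bands with $u=u_2$, and the rest. The framing splits accordingly, because $N^{(i)}$ is invertible on all parts except the $i$th. On the last part the framing is trivial, so the assertion is clear there.

It remains to treat $N=\left(\begin{smallmatrix}I&u_iI+T\\I&I\end{smallmatrix}\right)$, where $T$ is a nilpotent operator on a space $E$. A framing amounts to subspaces $K\subset\ker T$ and $W\supset\im T$ of $E$. The maps
\[
E\longrightarrow E/K\stackrel{T}{\longrightarrow}W\longrightarrow E
\]
form a nilpotent operator of degree $1$ on a $\mathbb Z/3$-graded space. A homogeneous Jordan basis of this operator decomposes $(E,T,K,W)$ into summands on each of which $T$ is a single Jordan block.
\end{proof}

\subsection{Graded representations}

A representation is \emph{graded} if $M_i=\bigoplus_{n\in\mathbb Z}M_i^n$ and $HM^n\subset M^{n+1}$. It is \emph{short} if it is graded and lies in degrees $0,1,2$.

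For $i=1,2$ and $k\ge1$ define a graded representation $L_{i,k}$ as follows. The square $M^1\to M^2$ is $N=N_k(u_i)$, and
\[
M^0=M^0_i=\ker N^{(i)},\qquad M^3=M^3_i=\coker N^{(i)} .
\]
The remaining maps are the inclusion and the projection. By (\ref{star}) this is a solution of (\ref{H}), and it is indecomposable because $N$ is.

\begin{lemma}\label{width}
Up to a shift of degrees, an indecomposable graded representation is short or is one of the $L_{i,k}$.
\end{lemma}

\begin{proof}
The degrees which occur form an interval. We may assume that the lowest is $0$ and that $M^3\ne0$. By (\ref{star}), the square $M^1\to M^2$ is framed by $K_i=HM_i^0$ and $W_i=\ker(\row_iH:M^2\to M_i^3)$. The map $M_i^0\to K_i$ is bijective, since its kernel is a direct summand of $M$.

Decompose this framed square into indecomposables, and take a summand $(N':X'\to Z',K_i',W_i')$ in which some $K_i'$ is nonzero. Then $N'$ is not preprojective. By Lemma \ref{split}, the space $E=Z'/W_1'\oplus Z'/W_2'$, which we regard as a subspace of $M^3$, has dimension at most $1$. It has a complement containing the images of all other summands.

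On $Z'$ at most one row of $H$ is nonzero, and that row has rank $1$. Hence $H^{(1)}Z'=H^{(2)}Z'=E$, and the second formula in (\ref{star}) gives $HE=0$. Thus $K_1'\oplus K_2'\oplus X'\oplus Z'\oplus E$ is a direct summand of $M$, and so equals $M$. In particular $E\ne0$. Therefore $N'=N_k(u_i)$ for some $k,i$, and $M=L_{i,k}$.
\end{proof}

We use the theorem of Dowbor, Lenzing and Skowro\'nski \cite{DLS} on locally support-finite coverings, in the following special case. \emph{Let a finite-dimensional algebra be given by a quiver with relations which are homogeneous for the path length. Suppose the number of degrees occurring in an indecomposable graded module is bounded. Then forgetting the grading is a bijection from the classes of indecomposable graded modules, taken up to shift, to the classes of all indecomposable modules.} By Lemma \ref{width} this applies to $\Lambda_0$. So every representation with spins $s,s+1$ admits a grading, and it remains to classify the short ones.

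A short representation is a pair of squares
\[
X\stackrel{P}{\longrightarrow}Y\stackrel{Q}{\longrightarrow}Z,\qquad Q*P=0 .
\]
Its \emph{dimension vector} is $\mathbf d=(x_1,x_2;y_1,y_2;z_1,z_2)$, where $x_i=\dim X_i$ and so on. We put $x=x_1+x_2$, $y=y_1+y_2$, $z=z_1+z_2$ and $\bar\imath=3-i$. Define its \emph{composite square} $N:X\to Z$ by $N_{ki}=Q_{k2}P_{2i}$. This definition and the equation $Q*P=0$ say exactly that
\begin{equation}\label{fact}
N^{(1)}=\col_2Q\cdot\row_2P,\qquad -N^{(2)}=\col_1Q\cdot\row_1P .
\end{equation}
Hence $N$ is framed by $K_i=\ker\row_{\bar\imath}P$ and $W_i=\im\col_{\bar\imath}Q$.

\begin{lemma}\label{frame}
This construction is a bijection from the classes of short representations which have no direct summand concentrated in degree $1$ to the classes of framed squares. It respects direct sums, and
\begin{equation}\label{ydim}
y_{\bar\imath}=x-\dim K_i+\dim(W_i/\im N^{(i)}).
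\end{equation}
\end{lemma}

\begin{proof}
By (\ref{fact}), a short representation is a square $N$ together with a factorization of $N^{(1)}$ through $Y_2$ and a factorization of $-N^{(2)}$ through $Y_1$. Fix a complement $W_i'$ to $\im N^{(i)}$ in $W_i$, and lift it to $Y_{\bar\imath}$. This identifies $Y_{\bar\imath}$ with $X/K_i\oplus W_i'\oplus Y'$, where $X$ maps to the first summand by the projection. The map to $Z$ is induced by $\pm N^{(i)}$ on the first summand, is the inclusion on the second, and is zero on the third. The space $Y'$ is a direct summand concentrated in degree $1$. Everything else is determined by the framed square, and these formulae define a short representation for every framed square.
\end{proof}

Now let $M'=(X'\stackrel{P'}{\to}Y'\stackrel{Q'}{\to}Z')$ be indecomposable, with $y'>z'$. The columns of $P'$ are injective, since their kernels are direct summands. So $M'$ is the same thing as the indecomposable framed square
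\[
N=Q',\qquad K_i=P'X_i',\qquad W_i=Z' .
\]
By Lemma \ref{split}, $Q'$ is preinjective. Conversely, every indecomposable framed square with $N$ preinjective arises in this way, since its $N^{(i)}$ are surjective. By Lemmas \ref{split} and \ref{frame}, these framed squares also correspond to the indecomposable short representations with $x>z$. We obtain a bijection
\[
\Phi:\ \{\text{indecomposable short, }y>z\}\longrightarrow\{\text{indecomposable short, }x>z\}.
\]
Explicitly, $\Phi M'$ has
\begin{equation}\label{Phi}
X=Y',\qquad Y_1=Y'/P'X_2',\qquad Y_2=Y'/P'X_1',\qquad Z=Z' .
\end{equation}
The rows of $P$ are the two projections. The columns of $Q$ are induced by $-Q'^{(2)}$ and $Q'^{(1)}$.

\subsection{The classification}

Consider the integer-valued quadratic form
\[
q(\mathbf d)=\tfrac12\left[(x-y+z)^2+(x_1-x_2)^2+(y_1-y_2)^2+(z_1-z_2)^2\right].
\]
Call a nonzero vector $\mathbf d$ with non-negative integer entries \emph{admissible} if $q(\mathbf d)\le1$. Each of the four brackets is then $0$ or $\pm1$. We have $q(\mathbf d)=0$ exactly when $\mathbf d=(p,p;\,p+r,p+r;\,r,r)$.

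\begin{table}[ht]
\centering
\begin{tabular}{|c|l|}\hline
Type & Construction\\ \hline
I & $P$ is a string or a band, and $Z=0$\\
II & $P=N_k(u_i)$, $Z=Z_i=\coker P^{(i)}$, and $Q$ is the projection\\
III & Lemma \ref{frame} applied to a regular string or a band, with any framing\\ \hline
\end{tabular}
\caption{The initial short representations.}\label{init}
\end{table}

\begin{theorem}\label{class}
Let $s>0$. The indecomposable representations of $hg(1,3)$ with spins in $\{s,s+1\}$ are, without repetitions, the $L_{i,k}$ and the indecomposable short representations with $x>0$. The indecomposable short representations are described as follows.
\begin{enumerate}
\item Their dimension vectors are exactly the admissible vectors.
\item If $q(\mathbf d)=1$, there is exactly one with dimension vector $\mathbf d$.
\item If $\mathbf d=(p,p;p+r,p+r;r,r)$, there is a family of pairwise inequivalent ones $M(p,r;u)$, $u\in\C\setminus\{0,1,\lambda\}$. There are exactly six further ones if $pr=0$, and eight if $pr\ne0$.
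\item Each is obtained from a representation in Table \ref{init} by finitely many transpositions and operations (\ref{Phi}).
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion follows from Lemma \ref{width} and the theorem of \cite{DLS}. We prove the others by induction on $x+y+z$. Transposition exchanges $X$ and $Z$ and preserves $q$, so we may assume $x\ge z$. For $p<r$ we put $M(p,r;u)=M(r,p;u)^\tp$.

\emph{Case 1: $x=z$.} If $x=0$, there are two admissible vectors, and they belong to the two one-dimensional solutions in degree $1$. If $x>0$, Lemmas \ref{split} and \ref{frame} show that the indecomposable representations are those of type III.

For odd $x$ the admissible vectors are the four with $x_1-x_2=\pm1$, $z_1-z_2=\pm1$ and $y_1=y_2=x$. They belong to the four strings of length $2x$.

For $x=2k$ the admissible vectors are $(k,k;y_1,y_2;k,k)$ with $q=(y_1-2k)^2+(y_2-2k)^2\le1$. By (\ref{ydim}), the four vectors with $q=1$ come from the framings of $N_k(u_1)$ and $N_k(u_2)$ in which $\dim K_i\ne\dim(W_i/\im N^{(i)})$. All the other framed squares give $q=0$. They are the bands $N_k(u)$ with $u\ne1,\lambda$, which define $M(k,k;u)$, four strings, and two framings of each $N_k(u_i)$.

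\emph{Case 2: $x>z$ and $x\ge y$.} In an indecomposable representation the rows of $Q$ are surjective, since otherwise a summand in degree $2$ splits off. So the representation is the same thing as the square $P$ with the framing $K_i=0$, $W_i=\ker\row_iQ$. By Lemma \ref{split}, $P$ is preinjective, or regular and indecomposable. Hence the representation is of type I or II.

An admissible vector in this case has $z\le1$. For $z=0$, the form $q$ is the form of Subsection 3.2, and we get type I. For $z=1$ we must have $x_1=x_2=y_1=y_2$, and we get type II. We define $M(k,0;u)$ by $P=N_k(u)$. The six further representations are given by $N_k(1)$, $N_k(\lambda)$ and the four strings of length $4k$.

\emph{Case 3: $y>x>z$.} By (\ref{Phi}), $\Phi$ matches the indecomposables of dimension vector $\mathbf d$ with those of dimension vector
\[
\mathbf d'=(x-y_2,\,x-y_1;\ x_1,x_2;\ z_1,z_2).
\]
We have $q(\mathbf d')=q(\mathbf d)$, and the sum of the entries has decreased by $2(y-x)$. If $\mathbf d$ is admissible, then $y\le x+z+1\le2x$ and $|y_1-y_2|\le1$. Hence $y_i\le x$, and $\mathbf d'$ is admissible. The induction hypothesis now gives all the assertions. If $q=0$, then $p>r>0$, and we put $M(p,r;u)=\Phi M(p-r,r;u)$.
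\end{proof}

Thus the matrices of $M(p,r;u)$ are obtained by running the Euclidean algorithm for $(p,r)$ backwards.

The theorem also gives the number of indecomposables with prescribed multiplicities, shown in Table \ref{count}. If $d_s+d_{s+1}=2h$, then $y=x+z=h$. Either $x,y,z$ are all even and $q=0$, or exactly two are odd and the four choices of signs give $d_s-d_{s+1}=2,0,0,-2$. If $d_s+d_{s+1}=2h+1$, then $\{y,x+z\}=\{h,h+1\}$ and exactly one of $x,y,z$ is odd. It remains to count the possible values $x>0$, and to add $L_{1,k}$ and $L_{2,k}$, which have multiplicities $(2k+2,2k)$ and $(2k,2k+2)$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|}\hline
$(d_s,d_{s+1})$, in either order & Number of indecomposable representations\\ \hline
$(h,h)$, $h$ odd & $2h$\\
$(h,h)$, $h>0$ even & $h/2$ families $M(p,r;u)$, and $5h-2$ others\\
$(h+1,h)$ & $\lfloor3h/2\rfloor+1$\\
$(2,0)$ & $1$\\
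$(h+1,h-1)$, $h>1$ odd & $h+1$\\
$(h+1,h-1)$, $h$ even & $h/2$\\
$|d_s-d_{s+1}|>2$ & $0$\\ \hline
\end{tabular}
\caption{Indecomposable representations with spins in $\{s,s+1\}$, $s>0$.}\label{count}
\end{table}

\section{Examples of Galilean multiplets}

The following three families are needed in the next section. We put $\nu=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. Note that a square with four nonzero $1\times1$ blocks is equivalent to $N_1(u)$ with $u=N_{12}N_{21}/(N_{11}N_{22})$.

\medskip\noindent\emph{Example 1.} Let $R_u$ be the representation with
\[
M_1=M_2=\C^2,\qquad A_1=A_2=B=\nu,\qquad C=u\nu .
\]
For $u\ne0,1,\lambda$ it is $M(1,0;u)$. For $s=1/2$, where $\lambda=-2/25$, this is a continuous family of inequivalent fields with twelve components. We denote the standard basis of $M_i$ by $v_i$ and $w_i=\nu v_i$.

\medskip\noindent\emph{Example 2.} Let $u\neq0,1,\lambda$, and let $\pi:\Lambda_0\to R_u$ be the surjection of left modules with $\pi(e_i)=v_i$. After a shift of degrees its kernel is short. The spaces $X_1$ and $X_2$ are spanned by $C-uA_1$ and $B-A_2$, while $Y$ and $Z$ are the parts of $\Lambda_0$ of degrees $2$ and $3$. The composite square is given by the operator
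\[
N=\begin{pmatrix}-A_1^2&CA_2\\-BA_1&A_2^2\end{pmatrix},
\]
which acts on the elements of $\Lambda_0$ of degree $1$ by
\begin{equation}\label{act}
A_1\mapsto-A_1^3,\qquad C\mapsto-\lambda A_2^3,\qquad B\mapsto A_1^3,\qquad A_2\mapsto A_2^3 .
\end{equation}
On $X$ its matrix is $\left(\begin{smallmatrix}u&1\\-\lambda&-1\end{smallmatrix}\right)$. Since $y_1=y_2=2$, Lemma \ref{frame} gives
\begin{equation}\label{ex2}
\ker\pi\cong M(1,1;\lambda/u).
\end{equation}

\medskip\noindent\emph{Example 3.} Keep $u$ and $\pi$. Let $\phi$ be the endomorphism of $R_u$ with $\phi v_1=w_1$ and $\phi v_2=-w_2$. Following a standard construction of degenerations \cite{Ried}, put
\[
E_t=\{(a,v)\in\Lambda_0\oplus R_u:\ \pi a=(\phi+t)v\}.
\]
Since $\pi$ is surjective, these representations depend continuously on $t$. For $t\ne0$ the map $\phi+t$ is invertible, so $E_t\cong\Lambda_0$.

The representation $E_0$ is short, with dimension vector $(2,2;3,3;1,1)$. The spaces $X_1$ and $X_2$ have bases $f_1,f_2$ and $f_3,f_4$, on which the rows of $P$ act as follows:
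\[
\begin{array}{c|cccc}
&f_1=(A_1,v_1)&f_2=(C,uv_1)&f_3=(B,-v_2)&f_4=(A_2,-v_2)\\ \hline
\row_1P&(A_1^2,w_1)&(CA_2,uw_1)&(-A_1^2,uw_1)&(-CA_2,uw_1)\\
\row_2P&(BA_1,w_2)&(\lambda A_2^2,uw_2)&(-BA_1,w_2)&(-A_2^2,w_2)
\end{array}
\]
Both rows are surjective. The kernels $K_1=\ker\row_2P$ and $K_2=\ker\row_1P$ are spanned by
\[
(u+\lambda)(f_1+f_3)-2(f_2+\lambda f_4)\qquad\text{and}\qquad 2u(f_1+f_3)-(1+u)(f_2+f_4).
\]
So $E_0$ is obtained by formulae (\ref{Phi}) from $M'=(K_1\oplus K_2\to X\stackrel{N}{\to}Z)$. This has dimension vector $(1,1;2,2;1,1)$, and by (\ref{act}) its composite square is $\left(\begin{smallmatrix}u+\lambda&2u\\-2\lambda&-1-u\end{smallmatrix}\right)$. Hence
\begin{equation}\label{ex3}
E_0\cong M(2,1;u'),\qquad u'=\frac{4\lambda u}{(u+1)(u+\lambda)},
\end{equation}
whenever $u'$ is defined and different from $0,1,\lambda$. As $u$ varies, $u'$ takes all but finitely many complex values.

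\section{Representations obtained via contractions}

\subsection{General properties}

A representation $(S_a,\eta_a)$ of $hg(1,3)$ is a \emph{contraction} if there are a representation $(S_a',\eta_a')$ of the Lorentz algebra, nonzero numbers $\varepsilon_n\to0$ and invertible matrices $U_n$ such that
\[
U_nS_a'U_n^{-1}\to S_a,\qquad\varepsilon_nU_n\eta_a'U_n^{-1}\to\eta_a .
\]
This includes the contractions of \cite{MNN}, in which $U$ is a diagonal matrix of powers of $\varepsilon$.

Fix the multiplicities $d_s$. Let $\mathcal R$ be the vector space of all collections $M=(A_s,B_s,C_s)$. Let $\cX\subset\mathcal R\times\C$ be the variety of pairs $(M,\kappa)$ satisfying (\ref{r1}) and (\ref{r2}), and let $\cX_0$ be its part with $\kappa=0$. The Zariski closure and the ordinary closure of $\cX\setminus\cX_0$ coincide.

\begin{lemma}\label{closure}
For $M\in\cX_0$ the following conditions are equivalent.
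\begin{enumerate}
\item[(a)] $M$ is a contraction.
\item[(b)] $M$ lies in the closure of $\cX\setminus\cX_0$.
\item[(c)] There are a Lorentz representation $(S_a,\eta_a')$ and a matrix $U(\varepsilon)$, commuting with the $S_a$, such that $\eta_a=\lim_{\varepsilon\to0^+}\varepsilon U\eta_a'U^{-1}$. The entries of $U$ are Laurent polynomials in $\varepsilon^{1/\ell}$ for some integer $\ell\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (a). Let $\sigma$ and $\sigma_n$ be the representations of $SU(2)$ generated by $S_a$ and $U_nS_a'U_n^{-1}$. The matrices $\int\sigma(h)\sigma_n(h)^{-1}dh$ intertwine them and tend to the identity. After multiplying $U_n$ by these matrices we have $U_nS_a'U_n^{-1}=S_a$ for large $n$. Then $\varepsilon_nU_n\eta_a'U_n^{-1}$ defines a point of $\cX$ with $\kappa=-\varepsilon_n^2$, and (b) follows.

Assume (b). There are finitely many classes of Lorentz representations $M'$ with the given multiplicities. The set $\cX\setminus\cX_0$ is the union of the images of the corresponding morphisms
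\[
G\times\C^*\to\cX,\qquad(g,\varepsilon)\mapsto(\varepsilon\,gM'g^{-1},-\varepsilon^2).
\]
So $M$ lies in the closure of one image. By curve selection, $M$ is the value at $t=0$ of the image of a point $(g(t),\varepsilon(t))$ with coordinates in $\C((t))$. The series $\varepsilon(t)$ is nonzero and vanishes at $0$, so a change of parameter makes it $t^\ell$. Truncating $g(t)$ at a sufficiently high order does not change the limit. This gives (c), and (c) clearly implies (a).
\end{proof}

By (b), the contractions form a closed $G$-invariant subset of $\cX_0$. By (c), direct sums, tensor products and duals of contractions are contractions. For two spins, $M^\tp$ is a contraction if $M$ is, because the substitution $(A_i,B,C)\mapsto(A_i^\tp,-C^\tp,-B^\tp)$ preserves (\ref{two}) for every $\kappa$.

\begin{lemma}\label{open}
If the orbit of $M$ is open in $\cX_0$, then $M$ is a contraction. In particular, if $\cX_0$ has finitely many orbits, then all its points are contractions.
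\end{lemma}

\begin{proof}
Equations (\ref{r1}) and (\ref{r2}) say that $M$ is a critical point of the $G$-invariant polynomial
\[
F_\kappa=\sum_{s>0}\tr\Big[A_s(C_{s+1}B_{s+1}-B_sC_s)-\frac{\mu_s}3A_s^3+(2s+1)\kappa A_s\Big]
\]
on $\mathcal R$. Let $\mathcal T$ be an affine subspace through $M$ complementary to the tangent space of the orbit. At each point of $\mathcal T$ near $M$, the directions of $\mathcal T$ and of the orbit through that point span $\mathcal R$. The differential of $F_\kappa$ vanishes along orbits. So such a point is critical for $F_\kappa$ if and only if it is critical for $F_\kappa|_{\mathcal T}$.

Thus, near $(M,0)$, the set $\cX\cap(\mathcal T\times\C)$ is defined by $\dim\mathcal T$ equations in $\dim\mathcal T+1$ variables. It therefore has positive dimension at $(M,0)$. But $M$ is isolated in $\cX_0\cap\mathcal T$, because its orbit is open in $\cX_0$ and transversal to $\mathcal T$. Hence $M$ is a limit of points with $\kappa\ne0$.

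If there are finitely many orbits, then each irreducible component of $\cX_0$ has a dense orbit. That orbit is open in $\cX_0$, and the second assertion follows because the set of contractions is closed.
\end{proof}

\subsection{The contraction theorem}

Lemma \ref{open} does not apply to the continuous families. We shall contract the three smallest ones directly, and show that no other family can be the first to fail.

\begin{proposition}\label{twocontr}
For $s>0$, every representation of $hg(1,3)$ with spins in $\{s,s+1\}$ is a contraction.
\end{proposition}

\begin{proof}
\emph{Step 1: the families $M(k,0;u)$, $M(k,k;u)$ and $M(2,1;u)$.} Let $u\ne0$ and choose $\omega$ with $u(\rho_3^2-\omega^2)=\rho_3^2-\rho_1^2$. By (\ref{rho}), the matrices
\begin{equation}\label{lift}
A_1=A_2=\begin{pmatrix}0&\tau^2\rho_3^2\\1&0\end{pmatrix},\qquad B=A_1+\tau\omega,\qquad C=u(A_1-\tau\omega)
\end{equation}
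solve (\ref{two}) with $\kappa=\tau^2$. At $\tau=0$ they give $R_u$. So $M(1,0;u)$ is a contraction, namely of $D(s+\frac12,\frac12)\oplus D(\frac12,s+\frac12)$.

The structure constants of $\Lambda_\kappa$ are polynomial in $\kappa$, so the left module $\Lambda_0$ is a contraction. By (\ref{ex3}) and closedness, so is $M(2,1;u)$ for all but finitely many $u$.

The homomorphism $e_i\mapsto v_i$ from $\Lambda_{\tau^2}$ to the module (\ref{lift}) is surjective and depends continuously on $\tau$. Its kernels therefore form a continuous family of solutions of (\ref{two}). By (\ref{ex2}), every $M(1,1;u)$ is a contraction.

The matrices of $M(k,0;u)$ and $M(k,k;u)$ depend continuously on the block $J_k(u)$. For the second family this is seen by taking $Y_1=Y_2=X$ in Lemma \ref{frame}. Replace $J_k(u)$ by nearby diagonalizable matrices. This exhibits the two representations as limits of direct sums of members of the families with $k=1$. Hence they are contractions.

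\emph{Step 2: a minimal counterexample.} Suppose the proposition is false. Choose multiplicities with $d_s+d_{s+1}$ minimal such that the open set $\cU\subset\cX_0$ of non-contractions is nonempty. By minimality all points of $\cU$ are indecomposable. Let $\cU'\subset\cU$ be the union of the orbits whose dimension is maximal in $\cU$. It is open and invariant under transposition.

Each orbit in $\cU'$ is closed in $\cU'$, since its boundary consists of smaller orbits. If there were finitely many, they would be open in $\cX_0$, contrary to Lemma \ref{open}. So by Theorem \ref{class}, $\cU'$ contains infinitely many members of one family. By Step 1 and transposition, $\cU'$ contains a representation
\[
M=M(p,r;u)\qquad\text{with}\qquad0<p<r,\quad(p,r)\ne(1,2).
\]
We shall show that $M$ lies in the boundary of another orbit of $\cX_0$. That orbit has larger dimension, and it lies in $\cU$ because $\cU$ is open and invariant. This contradicts the choice of $\cU'$.

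\emph{Step 3: a deformation of $M$.} Write $M=(X\stackrel P\to Y\stackrel Q\to Z)$. The columns of $Q$ are injective, because $M^\tp$ has the form (\ref{Phi}). We claim that there are a vector $\xi=(\xi_1,\xi_2)\in Y$ and a nonzero linear form $f$ on $Y_1$ with
\begin{equation}\label{xi}
Q\xi=0,\qquad\xi\notin PX_1,\qquad f\circ\row_1P=0,\qquad f(\xi_1)=0 .
\end{equation}
Indeed, $\dim\ker Q\ge2p$ and $\dim PX_1\le p$, while $\row_1P$ has rank at most $2p<p+r=\dim Y_1$. If $p\ge2$, first choose $f$. The vectors $\xi\in\ker Q$ with $f(\xi_1)=0$ then form a space of dimension at least $2p-1>p$, so one of them is outside $PX_1$. If $p=1$, then $r\ge3$, and we first choose $\xi$. The vector $\xi_1$ and the image of $\row_1P$ span a space of dimension at most $3<\dim Y_1$, so $f$ exists.

Extend $f$ by zero to $X$, $Y_2$ and $Z$, and put $H_t=H+t\,\xi f$. The first, third and fourth conditions in (\ref{xi}) give, respectively,
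\[
H*(\xi f)=0,\qquad(\xi f)*H=0,\qquad(\xi f)*(\xi f)=0 .
\]
So $H_t\in\cX_0$ for all $t$. For $t\neq0$, conjugation by the operator which acts as $t^n$ on $M^n$ transforms $H_t$ into $tH_1$. Moreover $tH_1$ is equivalent to $H_1$, because $H_1$ admits a grading of its own. Thus all $H_t$ with $t\ne0$ lie in one orbit, whose closure contains $H$.

Suppose that $H$ belongs to this orbit. Then $\xi f$ is tangent to the orbit at $H$, so $\xi f=Hh-hH$ for some block diagonal operator $h$. Since $\xi f$ has degree $0$, we may take $h$ homogeneous of degree $-1$. On $Z$ the equation reads $Qh=0$. As $hZ_i\subset Y_i$ and the columns of $Q$ are injective, $h$ vanishes on $Z$. Now take $v\in Y_1$ with $f(v)=1$. We get $\xi=Phv\in PX_1$, contrary to (\ref{xi}). So $H$ lies in the boundary of the orbit of $H_1$, as required.
\end{proof}

\begin{theorem}\label{contr}
A representation of $hg(1,3)$ is a contraction if its restriction to $so(3)$ does not contain $D(s-1)\oplus2D(s)\oplus D(s+1)$ for any $s\ge1$.
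\end{theorem}

\begin{proof}
We may assume that the spins are $s_0,s_0+1,\dots,s_0+k$. If $k=0$, or if the spins are $0$ and $1$, then $\cX_0$ has finitely many orbits by Section 2, and Lemma \ref{open} applies. The other cases with $k=1$ are covered by Proposition \ref{twocontr}.

Let $k\ge2$. By hypothesis $d_s=1$ for $s_0<s<s_0+k$. On these spaces $V_s$ the nilpotent operators $A_s$, $B_sC_s$ and $C_{s+1}B_{s+1}$ vanish. Hence the restriction of the data to any two adjacent spins again satisfies (\ref{r1}) and (\ref{r2}). One of its two multiplicities is $1$. So by Table \ref{count}, or by \cite{MNN} for spins $0$ and $1$, it belongs to one of finitely many classes.

If two points of $\cX_0$ have equivalent restrictions to every pair of adjacent spins, then they are equivalent. Indeed, the equivalences can be multiplied, one after another, by scalars so that they agree on the common one-dimensional spaces. Thus $\cX_0$ has finitely many orbits, and Lemma \ref{open} applies again.
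\end{proof}

\noindent\emph{Remark.} Diagonal contracting matrices, which suffice in \cite{MNN}, do not suffice here. Suppose that $R_0$ of Example 1 were obtained as in Lemma \ref{closure}(c), with $U$ a diagonal matrix of powers of $\varepsilon$. The exponents would grade $R_0$, and its grading is unique up to shift and equivalence. So the Lorentz representation would contain nonzero vectors $v_i\in M_i$ with
\[
A_iv_i\notin\C v_i,\qquad Bv_1\notin\C v_2,\qquad Cv_2\in\C v_1 .
\]
Since $CA_2=A_1C$, the map $C$ is then zero or invertible. If $C=0$, then (\ref{two}) and (\ref{cub}) give $B=0$. If $C$ is invertible, they show that $BC$ is a scalar. In both cases $Bv_1\in\C v_2$, a contradiction.

\medskip
For arbitrary spins a weaker statement holds.

\begin{proposition}\label{stable}
For every representation $M$ of $hg(1,3)$ there is a representation $M_0$ with $\eta_a=0$ such that $M\oplus M_0$ is a contraction.
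\end{proposition}

\begin{proof}
The boosts are nilpotent, so $M$ is a rational representation of the algebraic group $SL(2,\C)\ltimes\C^3$. The bispinor representation, given by $A_{1/2}=\nu$, is faithful for this group and is a contraction. Every rational representation of an affine algebraic group is a subquotient of a direct sum of tensor products of copies of a faithful representation and its dual \cite[\S3.5]{Wat}. Hence $M$ is a subquotient of a contraction $M'$.

The closure of the orbit of a representation contains the direct sum of the successive quotients of any invariant filtration. So the closure of the orbit of $M'$ contains $M\oplus M_0$, where $M_0$ is a sum of irreducible representations. In $M_0$ the boosts vanish, and $M\oplus M_0$ is a contraction by closedness.
\end{proof}

\section{Representations with three adjacent spins}

We now show that neither Theorem \ref{class} nor Theorem \ref{contr} extends further. As usual, a classification problem is called \emph{wild} if it contains the classification of pairs of square matrices up to simultaneous similarity.

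\begin{proposition}\label{wild}
For every $s\ge1$ the classification of representations of $hg(1,3)$ with spins $s-1,s,s+1$ is wild.
\end{proposition}

\begin{proof}
Given $n\times n$ matrices $T_1,T_2$, put
\[
E=\C^n\oplus\C^n\oplus\C^n,\qquad E'=\C^n\oplus\C^n\oplus0,\qquad
T=\begin{pmatrix}0&0&T_1\\I&0&T_2\\0&I&0\end{pmatrix}.
\]
Let $V_{s-1}=E'$ and $V_s=V_{s+1}=E\oplus E$, with
\[
A_s=A_{s+1}=B_{s+1}=\nu\otimes I,\qquad C_{s+1}=\nu\otimes T,\qquad A_{s-1}=0,\qquad C_s=0 .
\]
Let $B_s$ be the inclusion of $E'$ in the second copy of $E$. All products of two of these maps vanish, so (\ref{r1}) and (\ref{r2}) hold.

A homomorphism between two such representations preserves the second copies of $E$. It induces the same map $g$ on these two subspaces and on the two quotients. This map intertwines the operators $T$ and respects the subspaces $E'$. Hence it respects $E'\cap T^{-1}E'=\C^n\oplus0\oplus0$. Applying $T$ shows that $g=\operatorname{diag}(g_0,g_0,g_0)$, where $g_0$ intertwines the pairs $(T_1,T_2)$. Every such $g_0$ occurs, and the homomorphism is invertible exactly when $g_0$ is. So the construction preserves and reflects equivalence and indecomposability.
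\end{proof}

\begin{theorem}\label{no}
Let $s\ge1$. A representation of $hg(1,3)$ on $D(s-1)\oplus2D(s)\oplus D(s+1)$ with $B_sC_s\ne0$ is not a contraction. There is a one-parameter family of pairwise inequivalent indecomposable representations of this kind.
\end{theorem}

\begin{proof}
Consider a point of $\cX$ with these multiplicities and $\kappa=\tau^2\ne0$. Exactly two of its irreducible summands contain the spin $s$. Each has $|l_0|\in\{s-1,s\}$ and $l_1\in\{s+1,s+2\}$, so its $l_0l_1$ is one of the numbers
\[
\pm(s-1)(s+1),\qquad\pm(s-1)(s+2),\qquad\pm s(s+1),\qquad\pm s(s+2).
\]
For $s>1$ these are distinct. For $s=1$ coincidences occur only for $l_0=0$, and at most one of the two summands has $l_0=0$, because $d_0=1$. So if the two summands have the same value of $l_0l_1$, they are equivalent.

On the plane $V_s$ the operators $A_s$ and $B_sC_s$ are simultaneously diagonal, with eigenvalues (\ref{lor}). We have just seen that $B_sC_s$ is scalar whenever $A_s$ is. Hence their traceless parts satisfy
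\[
(B_sC_s)^\circ=\tau\beta\,A_s^\circ ,
\]
where $\beta$ belongs to a finite set depending only on $s$. Along a convergent sequence with $\tau\to0$ the right side tends to zero. So in a contraction $B_sC_s$ is scalar. It is also nilpotent, and therefore zero.

For the family take $t\in\C$ and
\[
C_s=B_{s+1}=(1\ \ 0),\qquad B_s=C_{s+1}=\begin{pmatrix}0\\1\end{pmatrix},\qquad A_s=t\nu,\qquad A_{s\pm1}=0 .
\]
Then $B_sC_s=C_{s+1}B_{s+1}=\nu$, and all other products in (\ref{r1}) and (\ref{r2}) vanish. Any vector of $V_s$ outside $\ker\nu$ generates the whole representation, so it is indecomposable. The relation $A_s=tB_sC_s$ shows that $t$ is an invariant.
\end{proof}

For $s=1$ a representation of this kind has a simple tensor form. Take two vectors $\mathbf R,\mathbf N$ and a symmetric tensor $T_{ab}$, and let a boost with velocity $\mathbf v$ act by
\begin{gather*}
R_a\to R_a,\qquad T_{ab}\to T_{ab}+v_aR_b+v_bR_a,\\
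N_a\to N_a+T_{ab}v_b+\tfrac12T_{bb}v_a+(\mathbf v\cdot\mathbf R)v_a+\tfrac12\mathbf v^2R_a .
\end{gather*}
These transformations compose by addition of velocities. The vector $\mathbf R$ contributes to the trace of $T$, and the trace contributes to $\mathbf N$, so $B_1C_1\ne0$. Hence this twelve-component Galilean field is not the limit of any twelve-component Lorentz field.

Combining the results of Sections 2, 3, 5 and 6 we obtain the following.

\begin{corollary}
Let $\Sigma$ be any set of spins.
\begin{enumerate}
\item If $\Sigma$ contains no triple $s-1,s,s+1$, then the indecomposable representations with spins in $\Sigma$ are those given in Section 2 and Theorem \ref{class}, and all representations with spins in $\Sigma$ are contractions.
\item If $\Sigma$ contains such a triple, then the classification is wild, and some representations with spins in $\Sigma$ are not contractions.
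\end{enumerate}
The smallest dimension of a representation of $hg(1,3)$ which is not a contraction is $12$.
\end{corollary}

The last assertion holds because $D(s-1)\oplus2D(s)\oplus D(s+1)$ has dimension $4(2s+1)\ge12$.

\section{Discussion}

The two results of \cite{MNN} for spins up to $1$, a complete list and its derivation by contraction, both extend to spins up to $3/2$, and both fail for spins up to $2$. For an arbitrary set of spins they hold or fail together. The new list is infinite and contains continuous families, although the Lorentz group has only finitely many representations in each dimension. As formula (\ref{lift}) shows, the parameter of a family enters through the contracting matrix.

Theorem \ref{no} shows that the direct construction of Galilean multiplets is strictly more general than contraction. By Proposition \ref{stable}, the difference disappears if one may add components which are inert under boosts.

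Two questions remain open. The proof of Theorem \ref{contr} establishes the existence of a contraction, but in general it does not name the Lorentz representation or the matrix $U$. Also, Theorems \ref{contr} and \ref{no} determine the minimal spin contents of non-contractions, but they do not give a test for an individual representation whose spin content is larger.

\begin{thebibliography}{99}

\bibitem{IW} E. In\"on\"u and E. P. Wigner, On the contraction of groups and their representations, {\em Proc. Nat. Acad. Sci. U.S.} {\bf 39} (1953) 510.

\bibitem{MNN} M. de Montigny, J. Niederle and A. G. Nikitin, Galilei invariant theories. I. Constructions of indecomposable finite-dimensional representations of the homogeneous Galilei group: directly and via contractions, {\em J. Phys. A} {\bf 39} (2006) 9365; arXiv:math-ph/0604002.

\bibitem{NN} J. Niederle and A. G. Nikitin, Galilean equations for massless fields, arXiv:0810.1894; Galilei-invariant equations for massive fields, arXiv:0812.3021.

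\bibitem{DG} A. Douglas and H. de Guise, Some nonunitary, indecomposable representations of the Euclidean algebra $\mathfrak e(3)$, {\em J. Phys. A} {\bf 43} (2010) 085204.

\bibitem{DR} A. Douglas and J. Repka, Embeddings of the Euclidean algebra $\mathfrak e(3)$ into $\mathfrak{sl}(4,\C)$ and restrictions of irreducible representations of $\mathfrak{sl}(4,\C)$, {\em J. Math. Phys.} {\bf 52} (2011) 013504.

\bibitem{CS} L. Cagliero and F. Szechtman, The classification of uniserial $\mathfrak{sl}(2)\ltimes V(m)$-modules and a new interpretation of the Racah--Wigner $6j$-symbol, {\em J. Algebra} {\bf 386} (2013) 142.

\bibitem{CLZ} B. Chen, R. Liu and Y.-f. Zheng, On higher-dimensional Carrollian and Galilean conformal field theories, arXiv:2112.10514.

\bibitem{BS} J. Bia\l kowski and A. Skowro\'nski, On tame weakly symmetric algebras having only periodic modules, {\em Arch. Math.} {\bf 81} (2003) 142.

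\bibitem{BIKR} I. Burban, O. Iyama, B. Keller and I. Reiten, Cluster tilting for one-dimensional hypersurface singularities, {\em Adv. Math.} {\bf 217} (2008) 2443.

\bibitem{Wang} Q. Wang, Representation type of contraction algebras, arXiv:2610.33673.

\bibitem{Ringel} C. M. Ringel, {\em Tame Algebras and Integral Quadratic Forms}, Lecture Notes in Math. 1099, Springer, 1984.

\bibitem{BGP} I. N. Bernstein, I. M. Gel'fand and V. A. Ponomarev, Coxeter functors and Gabriel's theorem, {\em Russian Math. Surveys} {\bf 28} (1973), no.~2, 17.

\bibitem{GMS} I. M. Gel'fand, R. A. Minlos and Z. Ya. Shapiro, {\em Representations of the Rotation and Lorentz Groups and their Applications}, Pergamon, 1963.

\bibitem{DlR} V. Dlab and C. M. Ringel, Indecomposable representations of graphs and algebras, {\em Mem. Amer. Math. Soc.} {\bf 6} (1976), no.~173.

\bibitem{DLS} P. Dowbor, H. Lenzing and A. Skowro\'nski, Galois coverings of algebras by locally support-finite categories, in Lecture Notes in Math. 1177, Springer, 1986, p.~91.

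\bibitem{Ried} C. Riedtmann, Degenerations for representations of quivers with relations, {\em Ann. Sci. \'Ecole Norm. Sup.} {\bf 19} (1986) 275.

\bibitem{Wat} W. C. Waterhouse, {\em Introduction to Affine Group Schemes}, Springer, 1979.

\end{thebibliography}

\end{document}
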